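\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tf}{\tilde f}
\DeclareMathOperator{\ord}{ord}

\title{A short proof of the necklace count for polynomial osculants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider polynomial curves of multidegree $(d_1,\ldots,d_n)$ which meet a generic hypersurface in $\CC^n$ to order $d_1+\cdots+d_n$ at a given point. Brysiewicz showed that there are as many such curves as primitive necklaces with $d_i$ beads of color $i$. We give a short proof. The implicit function theorem and evaluation at one test point match curves with necklaces for every hypersurface near a single model, and Chevalley's theorem makes the count generic. No B\'ezout number, intersection multiplicity or recursion is needed.
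\end{abstract}

\maketitle

\section{Introduction}

Given a plane curve $f=0$ through the origin, one may try to approximate it there by a polynomial map $x(t)=(x_1(t),x_2(t))$ of bidegree $\dd=(d_1,d_2)$ with $x(0)=\zero$. Such a map has $d_1+d_2$ coefficients, and one of them can be absorbed by rescaling $t$. One therefore expects finitely many image curves for which $f(x(t))$ vanishes to order $d_1+d_2$. These are the $\dd$-interpolants. The same question can be asked about a hypersurface in $\CC^n$ and maps of multidegree $\dd=(d_1,\ldots,d_n)$, and the curves are then called $\dd$-osculants.

The problem comes from geometric design. De Boor, H\"ollig and Sabin \cite{BHS} treated cubics. Real interpolants of optimal order were obtained for particular classes of curves by Rababah \cite{Rababah} and by Jakli\v{c}, Kozak, Krajnc and \v{Z}agar \cite{JKKZ}, and conics were studied in \cite{JKKVZ}. Brysiewicz \cite{Bry} found the number of complex solutions in every dimension and multidegree.

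\begin{theorem}[Brysiewicz]\label{Thm:Main}
A generic hypersurface through $\zero\in\CC^n$ has exactly as many $\dd$-osculants as there are primitive $\dd$-necklaces.
\end{theorem}

\begin{corollary}\label{Cor:Plane}
A generic plane curve has exactly as many $(d_1,d_2)$-interpolants as there are primitive $(d_1,d_2)$-necklaces.
\end{corollary}

The only earlier proof we know is that of \cite{Bry}. It solves the problem for the model hypersurface $\prod_i(1+X_i)=1$ by coloring the roots of a binomial. We take this model, the coloring, and the normalization of leading coefficients from that paper. The idea of perturbing an explicit solution is also familiar from the design literature \cite{Rababah,JKKZ}.

What we simplify is the passage from the model to a generic hypersurface. In \cite{Bry} one builds a projective incidence variety in root coordinates, applies B\'ezout's theorem, and invokes theorems on the dimension and the cardinality of fibres. One then divides by the relabelings of roots and sorts the solutions by covering degree. This gives a recursion over the multidegrees $\dd/k$, which is compared with a recursion for necklaces.

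Here we stay in one multidegree and count nothing. The colorings themselves survive a small perturbation of the model (Lemma~\ref{Lem:Persist}), and evaluation at one test point tells their curves apart (Lemma~\ref{Lem:Separate}). This gives a bijection on a Euclidean open set of hypersurfaces, which is enough because the number of osculants is a constructible function. The test point also settles two facts that are used without proof in \cite{Bry}; see Remark~\ref{Rem:TwoFacts}.

\section{Necklaces}

Fix a nonzero vector $\dd=(d_1,\ldots,d_n)$ of nonnegative integers. Put $N=d_1+\cdots+d_n$, and let $\Omega\subset\CC$ be the group of $N$-th roots of unity. A \emph{$\dd$-coloring} assigns the colors $1,\ldots,n$ to the points of $\Omega$, using color $i$ exactly $d_i$ times. The group $\Omega$ acts on colorings by rotation, and an orbit is a \emph{$\dd$-necklace}. A necklace is \emph{primitive} if no nontrivial rotation fixes its colorings. Figure~\ref{Fig:Necklaces} shows an example. These definitions are all the combinatorics we need.

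\begin{figure}[!htbp]
\centering
\begin{tikzpicture}
\draw (0,0) circle (0.7);
\foreach \ang/\col in {0/black,90/black,180/white,270/white}
  \draw[fill=\col] (\ang:0.7) circle (0.17);
\begin{scope}[xshift=3cm]
\draw (0,0) circle (0.7);
\foreach \ang/\col in {0/black,90/white,180/black,270/white}
  \draw[fill=\col] (\ang:0.7) circle (0.17);
\end{scope}
\end{tikzpicture}
\caption{The two $(2,2)$-necklaces. Only the first is primitive.}
\label{Fig:Necklaces}
\end{figure}

\section{Main Definitions and Results}

\begin{definition}\label{Def:Osculant}
A \emph{$\dd$-parametrization} is a polynomial map $x=(x_1,\ldots,x_n)\colon\CC\to\CC^n$ with $x(0)=\zero$ and $\deg x_i=d_i$ (so $x_i=0$ if $d_i=0$). It is \emph{$k$-fold}, where $k$ is the number of points in the fibre $x^{-1}(x(t))$ for all but finitely many $t$. Let $f\in\CC[X_1,\ldots,X_n]$ vanish at $\zero$. A \emph{$\dd$-osculant} of the hypersurface $f=0$ is the image of a $1$-fold $\dd$-parametrization satisfying
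\begin{equation}\label{Eq:Contact}
f(x(t))\equiv 0 \pmod{t^N}.
\end{equation}
\end{definition}

\begin{remark}
The definition in \cite{Bry} also admits the image of a $k$-fold $k\dd$-parametrization $x$ with $f(x(t))\equiv0 \pmod{t^{kN}}$. This adds no curves. By the polynomial form of L\"uroth's theorem \cite[\S1.2]{Schinzel}, a field between $\CC$ and $\CC(t)$ which contains a nonconstant polynomial is generated by a polynomial. So $\CC(x_1,\ldots,x_n)=\CC(p)$ for a polynomial $p$ of degree $k$ with $p(0)=0$, and $x=y\circ p$. As $p$ is onto, $y$ has no poles, and it is a $1$-fold $\dd$-parametrization with the same image as $x$. Since $\ord_0 p\le k$, it satisfies \eqref{Eq:Contact}.
\end{remark}

The model hypersurface is defined by
\[
\tf=\prod_{i=1}^n(1+X_i)-1 .
\]
Let $\FF$ be any finite-dimensional vector space of polynomials vanishing at $\zero$ which contains $\tf$, such as the space of all those of degree at most $D$, for some $D\ge n$. \emph{Generic} means that $f$ lies in a suitable nonempty Zariski open subset of $\FF$. Only the terms of $f$ of degree less than $N$ affect \eqref{Eq:Contact}, so taking $D$ large covers analytic hypersurfaces too.

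Let $V\cong\CC^N$ be the space of polynomial maps $x$ with $x(0)=\zero$ and $\deg x_i\le d_i$. For $x\in V$ put
\[
P_x(t)=\prod_{i=1}^n\bigl(1+x_i(t)\bigr)=1+\tf(x(t)),
\]
a polynomial of degree at most $N$. For $f\in\FF$ define
\[
S_f=\{x\in V : \text{$x$ satisfies \eqref{Eq:Contact} and the coefficient of $t^N$ in $P_x$ is $-1$}\}.
\]
The second condition forces $\deg x_i=d_i$, and every $\dd$-parametrization meets it after $t$ is rescaled. Hence \emph{the $\dd$-osculants of $f=0$ are the images of the $1$-fold members of $S_f$}. The group $\Omega$ acts on $S_f$ by $x^\zeta(t)=x(\zeta t)$.

The set $W=S_{\tf}$ consists of the $w\in V$ with $P_w=1-t^N$. Choosing such a $w$ means distributing the roots of $1-t^N$ among the factors $1+w_i$, that is,
\[
1+w_i(t)=\prod_{\xi\in\Omega\text{ of color }i}(1-t/\xi)
\]
for a unique $\dd$-coloring. We identify $W$ with the set of $\dd$-colorings. The action of $\Omega$ on $W$ is then rotation.

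\begin{example}
The first necklace in Figure~\ref{Fig:Necklaces} gives the parabola $(X_1-X_2)^2=4(X_1+X_2)$. The second gives the $2$-fold map $t\mapsto(-t^2,t^2)$ onto the tangent line of the hyperbola $\tf=0$.
\end{example}

From now on, neighborhoods and limits refer to the Euclidean topology.

\begin{lemma}\label{Lem:Persist}
There are a neighborhood $U$ of $\tf$ in $\FF$ and, for each $w\in W$, a continuous map $U\to V$, $f\mapsto w_f$, with $w_{\tf}=w$, such that for all $f\in U$,
\[
S_f=\{w_f: w\in W\}\qquad\text{and}\qquad (w^\zeta)_f=(w_f)^\zeta\quad(\zeta\in\Omega).
\]
\end{lemma}

\begin{proof}
The set $S_f$ is defined by $N$ equations on $V\cong\CC^N$. For $f=\tf$ they prescribe the coefficients of $t,\ldots,t^N$ in $P_x$. The derivative of $x\mapsto P_x$ at $w\in W$ sends $u\in V$ to
\[
\sum_{i} u_i\prod_{j\ne i}(1+w_j).
\]
If this is zero, evaluating it at the points of color $i$ shows that $u_i$ vanishes at these $d_i$ points. Since also $u_i(0)=0$ and $\deg u_i\le d_i$, we get $u=0$. By the implicit function theorem, $w$ has an open neighborhood $B_w$ which, for $f$ near $\tf$, contains exactly one point $w_f$ of $S_f$, and $w_f$ is continuous in $f$. For $f$ near $\tf$ the point $(w_f)^\zeta\in S_f$ lies in $B_{w^\zeta}$, so it equals $(w^\zeta)_f$.

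It remains to exclude other solutions. Suppose that $f_m\to\tf$ and that $x^{(m)}\in S_{f_m}$ lies outside every $B_w$. A limit point of the $x^{(m)}$ would belong to $W$, which is impossible. So $\|x^{(m)}\|\to\infty$, where $\|\cdot\|$ is the largest modulus of a coefficient. Choose $r_m\to0$ so that the maps $x^{(m)}(r_mt)$ have norm $1$, and let $y\neq 0$ be a limit point of these maps. Then $\tf(y(t))\equiv0\pmod{t^N}$, and the coefficient of $t^N$ in $P_y$ is $\lim(-r_m^N)=0$. Thus $P_y=1$. Each factor $1+y_i$ is therefore constant and $y=0$, a contradiction.
\end{proof}

The next lemma compares the curves $w_f(\CC)$ with one another and with themselves.

\begin{lemma}\label{Lem:Separate}
After shrinking $U$, there is an open disc $\Delta\subset\CC\setminus\{0\}$ such that for all $f\in U$, $t\in\Delta$ and $v,w\in W$,
\[
\{s\in\CC : w_f(s)=v_f(t)\}=\{\zeta t:\zeta\in\Omega,\ w^\zeta=v\}.
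\]
\end{lemma}

\begin{proof}
The inclusion $\supseteq$ follows from Lemma~\ref{Lem:Persist}. For the converse, choose a test point $\tau\ne0$ at which the finitely many polynomial maps in $W$ take distinct values, and let $(f,t)\to(\tf,\tau)$. Any solution $s$ of $w_f(s)=v_f(t)$ is a root of
\[
P_{w_f}(s)-P_{v_f}(t).
\]
This polynomial in $s$ has degree $N$ and tends to $\tau^N-s^N$. So it has exactly one root $s_\zeta$ near each point $\zeta\tau$, $\zeta\in\Omega$, it has no other roots, and $s_\zeta\to\zeta\tau$.

If $w^\zeta=v$, then $\zeta t$ is a root near $\zeta\tau$, so $s_\zeta=\zeta t$. If $w^\zeta\ne v$, then
\[
w_f(s_\zeta)-v_f(t)\longrightarrow w^\zeta(\tau)-v(\tau)\ne\zero,
\]
so $s_\zeta$ is not a solution once $(f,t)$ is close to $(\tf,\tau)$. There are finitely many triples $(v,w,\zeta)$, so one neighborhood $U\times\Delta$ serves for all of them.
\end{proof}

\begin{theorem}\label{Thm:Bijection}
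For every $f\in U$, the rule $w\mapsto w_f(\CC)$ induces a bijection from the primitive $\dd$-necklaces to the $\dd$-osculants of $f=0$.
\end{theorem}

\begin{proof}
By Lemma~\ref{Lem:Persist}, the osculants are the images of those $w_f$ which are $1$-fold. Lemma~\ref{Lem:Separate} with $v=w$ shows that $w_f$ is $k$-fold, where $k$ is the number of rotations fixing $w$. So $w_f$ is $1$-fold exactly when the necklace of $w$ is primitive. If $v=w^\zeta$, then $v_f=(w_f)^\zeta$ has the same image as $w_f$. If $v$ is not a rotation of $w$, then Lemma~\ref{Lem:Separate} gives $v_f(t)\notin w_f(\CC)$ for $t\in\Delta$, so the images differ.
\end{proof}

Recall that a set is \emph{constructible} if it is a finite union of differences $Z\setminus Z'$ of Zariski closed sets. Chevalley's theorem \cite[Theorem~3.16]{Harris} says that polynomial images of constructible sets are constructible. Hence any set defined from polynomial equations by logical connectives and quantifiers over $\CC$ is constructible.

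\begin{proof}[\textbf{Proof of Theorem~\ref{Thm:Main}}]
Let $M$ be the number of primitive $\dd$-necklaces, and let $G\subseteq\FF$ be the set of $f$ with exactly $M$ osculants. Membership in $G$ says that the $1$-fold members of $S_f$ have exactly $M$ distinct images. This can be written with polynomial equations and quantifiers, so $G$ is constructible. (To express that $x$ is $1$-fold, note that $T=\{t: x^{-1}(x(t))=\{t\}\}$ is constructible, hence finite or cofinite, and that it is cofinite exactly when $T+T=\CC$.)

By Theorem~\ref{Thm:Bijection}, $G$ contains a ball, so it does not lie in a proper Zariski closed subset of $\FF$. One of its nonempty pieces $Z\setminus Z'$ therefore has $Z=\FF$. This piece is a nonempty Zariski open set on which there are exactly $M$ osculants.
\end{proof}

Corollary~\ref{Cor:Plane} is the case $n=2$. It holds equally for a generic graph $X_2=g(X_1)$. Indeed, where $\partial f/\partial X_2(\zero)\ne0$, the germ of $f$ is a unit times $X_2-g(X_1)$. For $D$ large, sending $f$ to the $(N-1)$-jet of $g$ is a surjective regular map, so the image of a dense open set contains a dense open set.

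\begin{remark}\label{Rem:TwoFacts}
The count in \cite{Bry} uses that two solutions with the same image differ by a rescaling of $t$, and that a $k$-fold solution is a polynomial in $t^k$. Neither holds for arbitrary $\dd$-parametrizations. The map $x(t)=(t^2-t,\,t^3-t^2)$ has the same image as $x(t+1)$, which is not a rescaling of it, and $(t+t^2,\,t+t^2)$ is $2$-fold. For the members of $S_f$ with $f\in U$, both facts can be read off from Lemmas~\ref{Lem:Persist} and~\ref{Lem:Separate}.
\end{remark}

\end{document}
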